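\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fH}{\mathfrak H}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Zero exponents and the period matrix]{Zero Lyapunov exponents of the Kontsevich--Zorich cocycle and a corner of the period matrix}
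\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Filip's theorem that the Kontsevich--Zorich cocycle has only the zero Lyapunov exponents forced by its monodromy.
Green's formula on a rectangle and Hopf's argument show that $2r$ zero exponents make an $r\times r$ corner of the period matrix constant.
A dimension count then determines $r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A long leaf of a typical oriented measured foliation on a closed surface follows a fixed direction in homology.
Zorich \cite{Zorich} observed that it strays from this direction according to power laws, and identified the powers with Lyapunov exponents of a cocycle over moduli space.
This paper is about the exponents that vanish.

\runin{Flat surfaces}
Riemann surfaces with a holomorphic $1$-form are parametrized by strata, on which $\GL_2^+(\bR)$ acts.
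By Eskin and Mirzakhani \cite{EM}, an ergodic $\SL_2(\bR)$-invariant probability measure $\mu$ is of Lebesgue class on the unit area locus of an \emph{affine invariant manifold} $\cM$.
Such a manifold is cut out by real linear equations in period coordinates, and Filip \cite{Filip_alg} proved that it is quasi-projective.

\runin{Lyapunov exponents}
The first real cohomology groups of the surfaces form a flat bundle $H$ over $\cM$.
Parallel transport along the Teichm\"uller flow $g_t$ is the Kontsevich--Zorich (KZ) cocycle.
Kontsevich \cite{Kontsevich} and Forni \cite{Forni} expressed sums of its exponents as curvature integrals.
On strata no exponent vanishes \cite{Forni}, and all are simple by Avila and Viana \cite{AV}.

On other manifolds zero exponents do occur.
Forni, Matheus, and Zorich \cite{FMZ_zero} traced them to pseudo-unitary monodromy and conjectured that there is no other cause.
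Filip \cite{Filip} proved a refined form of the conjecture, and his is the only proof we know of.
Later work includes the computation of the algebraic hull by Eskin, Filip, and Wright \cite{EFW}, and a simplicity theorem in preparation reported in \cite[Thm.~1.3]{Solan}.
Neither is used here.

\subsection{The main result}
Call a real matrix \emph{split} if it is diagonalizable over $\bR$.
For a real algebraic group $G\subset\GL(E)$ with Lie algebra $\fg$, put
\[
\nu(G)=\min\{\dim\ker\xi \;:\; \xi\in\fg \text{ split}\}.
\]
For semisimple $G$, this is the multiplicity of zero among the restricted weights of $E$.
Every integrable $G$-valued cocycle has at least $\nu(G)$ zero exponents (Lemma~\ref{lem:oseledets}).
Our aim is a new proof of the following.

\begin{theorem}[{Filip \cite[Thm.~1.1]{Filip}}]
\label{thm:main}
Let $E$ be an $\bR$-irreducible flat subbundle of $H$ over $\cM$, and let $G$ be the Zariski closure of its monodromy.
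\begin{enumerate}
\item[(i)] The number of zero exponents of $E$ is $\nu(G)$, the least that the monodromy permits.
\item[(ii)] If $G$ is compact, all exponents vanish.
Otherwise $\fg$ has exactly one non-compact simple factor $\fs$, and $E_\bC$ is a sum of $m$ irreducible $\fs$-modules, each isomorphic to a fixed module $W$ or to $\overline W$.
Zero exponents occur if and only if the pair $(\fs,W)$ is isomorphic to one in the table, and then their number is $m\,\nu_W$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
\fs & W & \nu_W\\ \hline
\su_{p,q},\ p>q & \bC^{p+q} & p-q\\
\su_{p,1} & \wedge^k\bC^{p+1},\ 2\le k\le p & \binom{p-1}{k-2}+\binom{p-1}{k}\\
\so^*_{2n},\ n\text{ odd} & \bC^{2n} & 2
\end{array}
\]
\item[(iii)] Suppose $E$ is compatible with the Hodge decomposition, as it always is for non-compact $G$.
Then the rank of the second fundamental form of $E^{1,0}$, at any point and in any direction, is at most the number of positive exponents of $E$.
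\end{enumerate}
\end{theorem}

When $E$ is $W$ viewed as a real vector space, $m=2$, and the first and last rows give the numbers $2(p-q)$ and $4$ of \cite{Filip}.
The count for exterior powers in \cite[Thm.~1.1]{Filip} is in complex dimensions; compare \cite[\S5.1]{Filip}.
The factor $m$ also records the multiplicity contributed by compact factors of $G$.

\subsection{Outline of the paper}
We keep the broad plan of \cite{Filip}.
An object is shown to be constant along the flow, then along unstable leaves, then everywhere by analytic continuation, and the result is passed to the Zariski closure.
The simplification lies in how this is done.

Section~\ref{sec:corner} contains the dynamics.
The object in \cite{Filip} is a complex Lagrangian subbundle.
Its invariance is deduced from the formulas of Kontsevich and Forni and from Ledrappier's invariance principle \cite{Ledrappier}, in the form of \cite{EM}.
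We use instead a \emph{norm}, the quotient Hodge norm on $E^{\ge0}/E^{>0}$, whose period matrix is a corner of the period matrix of $E$.
Green's formula shows that the flow preserves this norm.
Once the cocycle is isometric, Hopf's argument takes the place of the invariance principle.

Section~\ref{sec:monodromy} shows that the number of non-zero exponents is the largest rank of a split element of $\fg$.
Two short arguments replace Borel's fixed point theorem and Kaimanovich's geometric form of the Oseledets theorem \cite{Kaimanovich}.

Section~\ref{sec:zero} deduces Theorem~\ref{thm:main}.
No restricted root systems are computed, and (iii), which is checked case by case in \cite{Filip}, follows by applying the rank formula to one matrix.

\runin{Some general remarks}
The substantial results we quote are the structure theory of $\cM$, the Oseledets theorem, the contraction of unstable leaves, the theorems of Deligne and Schmid on monodromy, and Satake's list of symplectic representations.
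The original proof also rests on these, directly or through its references.

As in \cite{Filip}, we work up to finite covers.
We replace $\cM$ by a finite cover of its normalization that is a connected manifold, and on which the monodromy of $H$ has Zariski-connected closure.
This does not change the exponents.
Irreducible pieces are taken on this cover.
The universal cover is $\tM$, and flat bundles over it are identified with a fixed vector space.
Section numbers of \cite{Filip} refer to the arXiv version.

\section{A constant corner of the period matrix}
\label{sec:corner}

In this section $E\subset H$ is any flat subbundle compatible with the Hodge decomposition, and $\dim E=2n$.

\subsection{Motivation}
Suppose $E=\bC^{p+q}$ has monodromy $\SU_{p,q}$, and let $S$ be a maximal isotropic complex subspace.
The Hermitian form is definite on $S^\perp/S$, and up to sign it equals the square of the quotient Hodge norm.
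So the quotient norm is the same at all points of $\tM$, although the Hodge norm varies.
We show that zero exponents always produce this picture.

\subsection{Setup}
Let $\|\cdot\|_x$ be the Hodge norm on $E$ at $x\in\tM$, and let $d$ be the Teichm\"uller distance between the underlying marked Riemann surfaces.
The square of the Hodge norm is the least Dirichlet energy in a cohomology class, and a $K$-quasiconformal map changes energy by a factor of at most $K$.
Hence
\begin{equation}
\label{eq:lip}
\|c\|_{x'}\le e^{d(x,x')}\|c\|_x .
\end{equation}

Write period coordinates as $x=a+ib$ with $a,b\in\bR^N$, so that $g_tx=e^ta+ie^{-t}b$ and the horocycle flow is $u_sx=a+sb+ib$.
For $z=s+iy$ in the upper half-plane, put
\[
x_z=\begin{pmatrix}1&s\\0&y\end{pmatrix}x=a+zb .
\]
The map $z\mapsto x_z$ is holomorphic, and $x_{s+ie^{-2t}}$ is a rescaling of $g_tu_sx$.
All our constructions are unaffected by rescaling, so ``almost every'' can refer to $\mu$ or to Lebesgue measure in period coordinates.

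We use the contraction of unstable leaves in the following form.
\begin{enumerate}
\item[(U)] For a.e.\ $x=a+ib$, and every $x'=a'+ib$ with $a'$ near $a$, there are times $t'=t+O(1)$ with $d(g_{-t}x,g_{-t'}x')\to0$ as $t\to+\infty$.
\end{enumerate}
Indeed, $x$ and $x'$ have the same horizontal measured foliation.
For a.e.\ $x$ it has no saddle connections and is uniquely ergodic \cite{KMS}, and Masur \cite{Masur} proved that two Teichm\"uller rays defined by such a foliation are asymptotic.

Let $S_x\subset E$ consist of the vectors $c$ for which $\|c\|_{g_{-t}x}$ decays exponentially as $t\to+\infty$.
This space is isotropic, since the symplectic form is bounded by the Hodge norm.
The points $g_{-t}u_sx=u_{se^{-2t}}g_{-t}x$ stay at bounded distance from $g_{-t}x$, so \eqref{eq:lip} gives $S_{x_z}=S_x$ for all $z$.
In terms of the Oseledets decomposition, for a.e.\ $x$ we have
\[
S_x=E_x^{>0},\qquad S_x^\perp=E^0_x\oplus E_x^{>0},
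\]
where $\perp$ denotes the symplectic orthogonal.

For an isotropic $S\subset E$, the quotient norm on $S^\perp/S$ at $x$ is
\[
|c|_x=\min_{c'\in S}\|c+c'\|_x,\qquad c\in S^\perp .
\]

\begin{proposition}[Key Proposition]
\label{prop:key}
For a.e.\ $x$, with $S=S_x$, the quotient norm $|\cdot|_{x'}$ on $S^\perp/S$ is the same for all $x'\in\tM$.
\end{proposition}

This is equivalent to the intersection property obtained in \cite[\S2.6]{Filip}.

\subsection{Two lemmas on period matrices}
Let $\fH_n$ be the Siegel space of complex symmetric $n\times n$ matrices $\tau=X+iY$ with $Y>0$.
In symplectic coordinates $(\alpha,\beta)\in\bR^n\oplus\bR^n$ on $E$, the period matrix is a holomorphic map $\tau:\tM\to\fH_n$, and
\begin{equation}
\label{eq:hodge}
\|(\alpha,\beta)\|^2=(\alpha-X\beta)^{\mathsf T}Y^{-1}(\alpha-X\beta)+\beta^{\mathsf T}Y\beta .
\end{equation}
Given an isotropic $S$ of dimension $n-r$, split vectors as $\alpha=(\alpha',\alpha'')$ with $\alpha''\in\bR^r$.
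Choose the coordinates so that $S=\{\alpha''=0,\ \beta=0\}$ and $S^\perp=\{\beta'=0\}$.
Let $\tau_S=X''+iY'':\tM\to\fH_r$ be the lower right $r\times r$ corner of $\tau$.

\begin{lemma}
\label{lem:corner}
The quotient norm on $S^\perp/S$ is given by \eqref{eq:hodge} with $(\alpha'',\beta'')$ and $\tau_S$ in place of $(\alpha,\beta)$ and $\tau$.
\end{lemma}
\begin{proof}
Set $\beta'=0$ in \eqref{eq:hodge} and minimize over $\alpha'$.
The minimum of $w^{\mathsf T}Y^{-1}w$ over vectors with a given $w''$ is $(w'')^{\mathsf T}(Y'')^{-1}w''$.
\end{proof}

So $\tau_S$ and the quotient norm determine each other.
A different choice of coordinates changes $\tau_S$ by an element of $\Sp_{2r}(\bR)$, which preserves the Siegel metric $\|\dot\tau\|^2=\tr(Y^{-1}\dot\tau\,Y^{-1}\overline{\dot\tau})$.

The next lemma is a one-variable relative of the computations of Kontsevich and Forni.
The function $\log\det Y$ plays a similar part in Kotani theory \cite{KS}.

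\begin{lemma}
\label{lem:green}
Let $\tau=X+iY:\fH_1\to\fH_r$ be holomorphic, and let $0<\varepsilon<1$.
Then
\[
\int_0^1\!\!\int_\varepsilon^1 y\,\|\tau'(s+iy)\|^2\,dy\,ds
\;\le\; 4r+\int_0^1\log\frac{\det Y(s+i)}{\det Y(s+i\varepsilon)}\,ds .
\]
\end{lemma}
\begin{proof}
Put $f=\log\det Y$.
Since $Y$ is harmonic and $\tau'=Y_y+iY_s$,
\[
\Delta f=-\tr\big((Y^{-1}Y_s)^2\big)-\tr\big((Y^{-1}Y_y)^2\big)=-\|\tau'\|^2 .
\]
A positive harmonic function $h$ on $\fH_1$ satisfies $y|\nabla h|\le h$, by the Schwarz lemma.
Taking $h=w^{\mathsf T}Yw$ gives $-Y\le y\,\partial Y\le Y$ for the derivative $\partial$ in any unit direction.
Thus $|y\,\partial f|=|\tr(Y^{-1}y\,\partial Y)|\le r$.

Green's formula on the rectangle $R=[0,1]\times[\varepsilon,1]$ reads
\[
-\iint_R y\,\Delta f=\oint_{\partial R}f\,\partial_{\mathbf n}y-\oint_{\partial R}y\,\partial_{\mathbf n}f .
\]
The first boundary term is $\int_0^1\big(f(s+i)-f(s+i\varepsilon)\big)\,ds$.
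The second is at most $4r$ in absolute value.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}
\hfill

\runin{Step 1: along the flow}
For $x\in\tM$, consider the holomorphic map $\tau_x(z)=\tau_{S_x}(x_z)$, and put $\kappa(x)=\|\tau_x'(i)\|^2$.
Since $S_{x_z}=S_x$ and $(x_{s+iy})_w=x_{s+yw}$, we have $\kappa(x_z)=y^2\|\tau_x'(z)\|^2$.
Let $D_T(x)$ be the least number $D\ge1$ such that $|c|_{g_Tx}\le D|c|_x$ for all $c\in S_x^\perp/S_x$.
Both $\kappa$ and $D_T$ descend to measurable functions on $\cM$.

By \eqref{eq:lip}, $0\le\log D_T\le T$.
For a.e.\ $x$, every class in $S_x^\perp/S_x$ has a representative in $E^0_x$, so $\log D_T(x)=o(T)$.
Bounded convergence gives
\[
\int\log D_T\,d\mu=o(T).
\]

Apply Lemma~\ref{lem:green} to $\tau_x=X+iY$, with $\varepsilon=e^{-2T}$ and $y=e^{-2t}$.
By Lemma~\ref{lem:corner}, $Y^{-1}$ is the Gram matrix of the quotient norm on the fixed subspace $\{\beta''=0\}$.
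So the ratio of determinants is at most $D_T(u_sx)^{2r}$.
As $r\le n$, we obtain
\[
2\int_0^1\!\!\int_0^T\kappa(g_tu_sx)\,dt\,ds\le 4n+2n\int_0^1\log D_T(u_sx)\,ds .
\]
Integrating against the invariant measure $\mu$ gives $2T\int\kappa\,d\mu\le 4n+o(T)$.
Hence $\kappa=0$ almost everywhere.

By Fubini's theorem, $\tau_x$ is constant for a.e.\ $x$.
Call such points \emph{good}.
At a good point, the quotient norm on $S_x^\perp/S_x$ is constant along the orbit $g_tx$.

\runin{Step 2: along an unstable leaf}
By Fubini's theorem again, a.e.\ $x=a+ib$ is good, satisfies (U), and is such that $x'=a'+ib$ is good for a.e.\ $a'$ near $a$.
Fix such $x$ and $x'$.
By (U) and \eqref{eq:lip}, we have $S_{x'}=S_x=:S$, and for every non-zero $c\in S^\perp/S$,
\[
\frac{|c|_{x'}}{|c|_x}=\frac{|c|_{g_{-t'}x'}}{|c|_{g_{-t}x}}\longrightarrow1 .
\]
Therefore $\tau_S(x')=\tau_S(x)$.

\runin{Step 3: everywhere}
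By continuity, the holomorphic map $\tau_S$ is constant on an open piece of $\bR^N+ib\subset\bC^N$.
All its Taylor coefficients of positive order at $x$ then vanish, so it is constant on the connected manifold $\tM$.
\qed

\section{Restrictions on the monodromy}
\label{sec:monodromy}

For a flat subbundle $E\subset H$, let $\Gamma$ be its monodromy group, $G$ the Zariski closure of $\Gamma$, and $\fg$ the Lie algebra of $G$.
Recall Chevalley's theorem: $G$ is the stabilizer in $\GL(E)$ of a line $\bR w$ in a finite sum of tensor spaces $E^{\otimes i}\otimes(E^*)^{\otimes j}$ \cite[Prop.~3.1]{Deligne_cycles}.

\subsection{Split elements and zero exponents}
The first lemma is standard (compare \cite{Kaimanovich}), and its proof applies to any integrable $G$-valued cocycle.

\begin{lemma}
\label{lem:oseledets}
Let $\Lambda_x$ act as $\lambda$ on the Oseledets space $E^\lambda_x$.
Then $\Lambda_x$ is a split element of $\fg$ for a.e.\ $x$.
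In particular, $\dim E^0_x\ge\nu(G)$.
\end{lemma}
\begin{proof}
The Oseledets spaces of a tensor bundle are the eigenspaces of $\Lambda_x$ acting as a derivation.
The line $\bR w$ defines an invariant line bundle.
By Birkhoff's theorem its forward and backward exponents agree, so it lies in a single Oseledets space.
Thus $\Lambda_x$ preserves $\bR w$.
\end{proof}

\begin{theorem}
\label{thm:rank}
Let $E$ be a flat subbundle compatible with the Hodge decomposition.
Then $\rk\xi\le2\dim E_x^{>0}$ for a.e.\ $x$ and every split $\xi\in\fg$.
Consequently $\dim E^0_x=\nu(G)$.
\end{theorem}
\begin{proof}
Take $x$ and $S=S_x=E^{>0}_x$ as in Proposition~\ref{prop:key}.
Let $\eta$ span the top exterior power of $S$, and let $c\in S^\perp$.
The proposition says that $\|c\wedge\eta\|_{x'}=|c|_x\|\eta\|_{x'}$ for all $x'\in\tM$.
Letting $x'$ run over the deck translates of $x$, we get
\[
\|hc\wedge h\eta\|_x^2=|c|_x^2\,\|h\eta\|_x^2\qquad\text{for all }h\in\Gamma .
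\]
This identity is polynomial in $h$, so it holds on $G$.
It follows that
\begin{equation}
\label{eq:below}
\|hc\|_x\ge|c|_x\qquad\text{for all }h\in G,\ c\in S^\perp .
\end{equation}

Let $L$ be the sum of the negative eigenspaces of $\xi$.
Since $\xi\in\fsp(E)$, the space $L$ is isotropic and $\rk\xi=2\dim L$.
Put $K=L\cap S^\perp$.
For $c\in K$ we have $e^{t\xi}c\to0$ as $t\to+\infty$, so $|c|_x=0$ by \eqref{eq:below}.
Hence $K\subset S$.

Because $L$ is isotropic and contains $K$, the symplectic form gives a map $L\to(S/K)^*$.
Its kernel is $K$.
So $\dim L-\dim K\le\dim S-\dim K$, which is the claimed bound.
It gives $\nu(G)\ge\dim E-2\dim S=\dim E^0_x$, and Lemma~\ref{lem:oseledets} is the opposite inequality.
\end{proof}

\subsection{The groups that occur}
Write $\fg_H$ for the Lie algebra attached to the whole bundle $H$; its image in $\End(E)$ is $\fg$.
Let $J=J(x)$ be the real operator on $H$ that acts as $i$ on $H^{1,0}$ and as $-i$ on $H^{0,1}$.
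Since $\cM$ is quasi-projective, two classical theorems apply.
The algebra $\fg_H$ is semisimple \cite[4.2.9]{Deligne_II}, and the Hodge components of a global flat section of a tensor bundle of $H$ are flat \cite[Thm.~7.22]{Schmid}.
The next lemma is the usual argument behind Deligne's normality theorem \cite[Prop.~7.5]{Deligne_K3}.

\begin{lemma}
\label{lem:J}
We have $[J,\fg_H]\subset\fg_H$, and the derivative $\dot J$ of $J$ in any real direction is a split element of $\fg_H$.
\end{lemma}
\begin{proof}
Let $w$ be Chevalley's tensor for $H$.
A connected semisimple group has no characters, so $w$ is a global flat section and $\fg_H=\{\xi:\xi w=0\}$.
The section $Jw=\sum i(p-q)w^{p,q}$ is then also global and flat.
Thus $\dot Jw=0$, and $[J,\xi]w=-\xi Jw=0$ for $\xi\in\fg_H$.
Finally, $\dot J$ lies in $\fsp(H)$ and anticommutes with $J$.
So it is self-adjoint for the Hodge inner product, and therefore split.
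\end{proof}

\begin{proposition}
\label{prop:factor}
Suppose $E$ is $\bR$-irreducible and $G$ is non-compact.
Then $J$ preserves $E$, the algebra $\fg$ has exactly one non-compact simple factor $\fs$, and $[J,\fs]\subset\fs$.
As an $\fs$-module, $E_\bC$ is a sum of copies of a non-trivial irreducible $W$ and of $\overline W$.
\end{proposition}
\begin{proof}
Let $\fg_1,\dots,\fg_l$ be the simple factors of $\fg_H$.
Derivations of $\fg_H$ are inner, so $J=J_0+J_1+\dots+J_l$, with $J_0$ commuting with $\fg_H$ and $J_j\in\fg_j$ for $j\ge1$.
If $J_j=0$, then $\fg_j$ commutes with $J$, so it preserves the Hodge norm and is compact.

The module $E_\bC$ is $V$ or $V\oplus\overline V$, where $V=W_1\otimes\dots\otimes W_l$ and $W_j$ is an irreducible $\fg_j$-module.
The $V$-isotypic part of $H_\bC$ is $W_0\otimes V$ for some multiplicity space $W_0$, and each $J_j$ acts on it through the factor $W_j$ alone.
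At most one $J_j$, $0\le j\le l$, acts as a non-scalar.
To see this, split each $\End(W_j)$ into scalar and traceless matrices.
If two of the $J_j$ had non-zero traceless parts $A$ and $B$, then $J^2=-1$ would have the non-zero component $2A\otimes B$.

A non-compact factor $\fg_j$ that acts non-trivially on $E$ is faithful on $W_j$.
Then $J_j$ is non-zero and traceless on $W_j$, hence non-scalar.
So there is exactly one such factor $\fs=\fg_j$, and we take $W=W_j$.
Moreover $J_0$ is scalar on $W_0\otimes V$, so $J$ preserves $V$ and $\overline V$, and hence $E$.
\end{proof}

This is the situation classified by Satake.
His list solves the equation expressing that the highest and lowest weights of $W$ differ by $2i$ on the $\fs$-component of $J$.

\begin{theorem}[{Satake \cite[p.~461]{Satake}; see also \cite[\S1.3]{Deligne_Shimura}}]
\label{thm:satake}
Let $(E,J)$ be a polarized real Hodge structure of weight $1$.
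Let $\fs\subset\fsp(E)$ be a non-compact simple subalgebra with $[J,\fs]\subset\fs$, and let $W\subset E_\bC$ be a non-trivial irreducible submodule.
Then the pair $(\fs,W)$ is isomorphic to one of the following:
\begin{enumerate}
\item[(a)] $\fsp_{2n}(\bR)$, $\su_{p,q}$ with $p\ge q$, or $\so^*_{2n}$, with its standard representation;
\item[(b)] $\su_{p,1}$ with $\wedge^k\bC^{p+1}$, where $2\le k\le p$;
\item[(c)] $\so_{n,2}$ with a spin or half-spin representation.
\end{enumerate}
\end{theorem}

\section{Zero exponents of the KZ cocycle}
\label{sec:zero}

\subsection{Proof of Theorem~\ref{thm:main}}
\hfill

\runin{Part (i)}
If $G$ is compact, its only split element is $0$.
Then $\nu(G)=\dim E$, and all exponents vanish by Lemma~\ref{lem:oseledets}.
Otherwise $E$ is compatible with the Hodge decomposition by Proposition~\ref{prop:factor}, and Theorem~\ref{thm:rank} applies.

\runin{Part (ii)}
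Let $G$ be non-compact, with $\fs$ and $W$ as in Proposition~\ref{prop:factor}.
A split element of $\fg$ has no component in the compact factors, and being split in $\fs$ does not depend on the faithful representation.
So $\nu(G)=m\,\nu_W$, where $\nu_W$ is the least complex dimension of the kernel in $W$ of a split $\xi\in\fs$.
We compute it in the three cases of Theorem~\ref{thm:satake}.

(a) Here $\fs$ preserves a symplectic form on $\bR^{2n}$, a Hermitian form on $\bC^{p+q}$, or a skew-Hermitian form on the quaternionic space $\mathbb H^n=\bC^{2n}$.
The Witt indices are $n$, $q$ and $\lfloor n/2\rfloor$.
The positive and the negative eigenspaces of $\xi$ span two isotropic subspaces in duality.
Conversely, two such subspaces define a split $\xi\in\fs$, equal to $\pm1$ on them and to $0$ on their orthogonal.
So $\nu_W$ is $0$ for $\fsp_{2n}(\bR)$ and $p-q$ for $\su_{p,q}$.
For $\so^*_{2n}$ it is $0$ if $n$ is even and $2$ if $n$ is odd.

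(b) By (a), a non-zero split $\xi$ has eigenvalues $t,-t,0,\dots,0$ on $\bC^{p+1}$.
Its kernel in $\wedge^k\bC^{p+1}$ is spanned by the monomials that contain both or neither of the first two eigenvectors.
Hence $\nu_W=\binom{p-1}{k-2}+\binom{p-1}{k}$, which is positive.

(c) The element with eigenvalues $1,-1,0,\dots,0$ on $\bR^{n+2}$ has eigenvalues $\pm\frac12$ on spinors.
Hence $\nu_W=0$.

\runin{Part (iii)}
Let $\sigma:E^{1,0}\to E_\bC/E^{1,0}\cong E^{0,1}$ be the second fundamental form in a given direction.
For a section $\phi$ of $E^{1,0}$, differentiating $J\phi=i\phi$ gives $\dot J\phi=(i-J)\dot\phi=2i\,\sigma\phi$.
On $E^{0,1}$, the real operator $\dot J$ is the conjugate map.
So $\dot J|_E$ has rank $2\rk\sigma$, and it is a split element of $\fg$ by Lemma~\ref{lem:J}.
Theorem~\ref{thm:rank} gives $\rk\sigma\le\dim E^{>0}$.
\qed

\subsection{Further remarks}
Theorem~\ref{thm:rank} does not assume irreducibility, so it applies to $H$ itself.
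Its proof uses neither the algebraicity of $\cM$ nor any classification.
These are needed only to handle irreducible pieces, to list the groups, and to place $\dot J$ in $\fg$.

Forni, Matheus, and Zorich \cite{FMZ_bundles} ask whether the rank of the second fundamental form equals the number of positive exponents.
By the proof of (iii), equality holds at a point exactly when $\dot J|_E$ has the largest rank among split elements of $\fg$.
The argument here does not decide whether this happens in the direction of the flow.

\end{document}
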